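# Pandora's problem with nonobligatory inspection: a tight bound for matroids, an EPTAS, and no FPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyhaghi and Kleinberg proved that committing policies achieve a $1-1/e$ fraction of the optimum in Pandora's problem with nonobligatory inspection. For selecting one box, the tight ratio $4/5$ and a PTAS are known. For selection under a matroid constraint, the best known ratio has remained $1-1/e$. We give an explicit randomized committing policy with the tight ratio $4/5$ for every matroid. For selecting one box, we compute a $(1-\varepsilon)$-optimal policy in time $2^{\tilde O(1/\varepsilon^2)}$ times a fixed polynomial in the input length. We also prove that there is no FPTAS unless P = NP, and that under the Exponential Time Hypothesis the running time must be exponential in a power of $1/\varepsilon$.

## 1. Introduction

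There are $n$ boxes. Box $i$ holds a value $v_i\ge0$ with mean $\mu_i$, and opening it costs $c_i\ge 0$. The values are independent, with explicitly given finite rational distributions. A policy opens boxes adaptively and selects a set of boxes, opened or not, that is independent in a given matroid. Its utility is the expected selected value minus the expected cost paid. OPT denotes the largest utility. *Single selection* is the case where at most one box may be selected.

A *committing* policy chooses a set of *reserved* boxes in advance. It never opens a reserved box, and it selects an unreserved box only after opening it.

Beyhaghi and Kleinberg [BK] proved that for single selection an efficiently computable committing policy earns at least $(1-1/e)\mathrm{OPT}$. They asked how good committing policies are, and how well OPT can be approximated in polynomial time.

### Best previous results

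**Committing policies.** For single selection the tight ratio is $4/5$. The guarantee is due to Guha, Munagala and Sarkar [GMS], and was extended to general distributions by Beyhaghi and Cai [BC]. A matching example is in [BK].

For matroids, Chawla, Christou, Harlev and Scully [CCHS] gave an efficient ratio of about $0.58$. Chawla, Christou and Dang [CCD] achieve $1-1/e$ in polynomial time, matching the existential bound given by the method of [BK]. This is the best ratio for general matroids reported in the recent account [BHL]. For selecting any $k$ boxes, the ratio $1-e^{-k}k^k/k!$ is known [CCD, BHL].

**Approximation schemes.** Fu, Li and Liu [FLL] and Beyhaghi and Cai [BC] gave PTASs for single selection. Beyhaghi, Han and Luqman [BHL] extended this to selecting $k$ boxes. All three use the framework of Fu, Li and Xu [FLX], and the degree of the polynomial running time grows with $1/\varepsilon$. Segev and Singla [SS] gave efficient schemes (EPTASs) for related but different problems.

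**Hardness.** Single selection is NP-hard [FLL]. That reduction is from Partition and has an exponentially small gap, so it does not exclude an FPTAS.

### New results

**Theorem 1.** For every matroid, given by an independence oracle, one can compute in polynomial time a distribution over committing policies with expected utility at least $\frac45\mathrm{OPT}$. In particular, some deterministic committing policy achieves this. The constant $4/5$ is best possible.

**Theorem 2.** For single selection, a deterministic algorithm computes a policy with utility at least $(1-\varepsilon)\mathrm{OPT}$ in time $2^{\tilde O(1/\varepsilon^2)}\,|\mathcal I|^{O(1)}$. Here $|\mathcal I|$ is the input length, and its exponent is an absolute constant.

**Theorem 3.** Single selection is strongly NP-hard, and has no FPTAS unless P = NP. Under the Exponential Time Hypothesis (ETH), it has no approximation scheme with running time $2^{o(\varepsilon^{-1/12})}\,|\mathcal I|^{O(1)}$.

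Theorem 3 applies both to approximating the number OPT and to producing a deterministic policy that can be run within the time bound.

Under ETH, Theorems 2 and 3 show that the right dependence on the accuracy is $2^{(1/\varepsilon)^{\Theta(1)}}$. We do not determine the exact power of $1/\varepsilon$.

Notation introduced in Sections 3, 5 and 6 is local to those sections.

## 2. Preliminaries

Let $\bar v$ be the largest support point in the instance. The *index* $\sigma_i$ is the largest $s\le\bar v$ with $\mathbb E(v_i-s)^+=c_i$. Put $\kappa_i=\min(v_i,\sigma_i)$, so that
$$\mathbb E[v_i-\kappa_i]=c_i. \tag{1}$$
For $w\in\mathbb R^n$, let $\operatorname{val}(w)$ be the largest $w$-weight of an independent set. We use the following known result.

**Fact** (Weitzman [W]; Kleinberg, Waggoner and Weyl [KWW]; Singla [S]). If only opened boxes may be selected, the optimal utility under a matroid constraint is $\mathbb E\operatorname{val}(\kappa)$. It is attained by a polynomial-time greedy policy, the *index policy*.

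Given a reserved set $S$, treat each $i\in S$ as a free box with deterministic value $\mu_i$, and run the index policy. This is a committing policy. Its utility is $\mathbb E\operatorname{val}(Z)$, where
$$Z_i=\mu_i\quad(i\in S),\qquad Z_i=\kappa_i^+\quad(i\notin S). \tag{2}$$

## 3. The ratio 4/5 for every matroid

Delete loops and boxes with $\mu_i=0$, since they are useless. Choose $h_i\in[0,\mu_i]$ with $\mathbb E\max(\kappa_i,h_i)=\mu_i$. It exists by continuity, because $\mathbb E\kappa_i^+\le\mu_i$. This is essentially Doval's backup value [D]. Define
$$X_i=\max(\kappa_i,h_i),\qquad x_i=1-\frac{h_i}{\mu_i},\qquad p_i=\frac{1-x_i^2}{1+x_i-x_i^2}\in[0,1].$$

**The policy.**

1. Compute a base $B$ of maximum $h$-weight.
2. Reserve each $i\in B$ independently with probability $p_i$. Reserve nothing outside $B$.
3. Run the committing policy of Section 2.

Let $Z$ be as in (2) for this random reserved set. Its coordinates are independent.

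Independent random commitments are the "local hedging" of Scully and Doval [SD], and Lemma 4 is the maximization form of their surrogate bound (see also [CCHS]). The new steps are to hedge on a single base, and to add up the losses over that base by interpolation.

**Lemma 4.** $\mathrm{OPT}\le\mathbb E\operatorname{val}(X)$.

*Proof.* Fix a policy, and let $I_i$ and $A_i$ indicate that box $i$ is opened and selected, respectively. Each of $I_i$ and $(1-I_i)A_i$ is independent of $v_i$. By (1),
$$\mathbb E[I_i(A_iv_i-c_i)]=\mathbb E[I_i(A_iv_i-(v_i-\kappa_i))]\le\mathbb E[I_iA_i\kappa_i]\le\mathbb E[I_iA_iX_i].$$
Since $\mathbb EX_i=\mu_i$, we also have $\mathbb E[(1-I_i)A_iv_i]=\mathbb E[(1-I_i)A_iX_i]$. So the utility is at most $\mathbb E\sum_iA_iX_i\le\mathbb E\operatorname{val}(X)$. ∎

**Lemma 5.** For $i\in B$ and $y\ge0$, we have $\mathbb E\max(Z_i,y)\ge\frac45\,\mathbb E\max(X_i,y)$.

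*Proof.* Drop the subscript, and note that $\mathbb E(\kappa-h)^+=\mu-h=x\mu$.

Suppose $y\le h$. Then $\mathbb E\max(X,y)=\mu$ and $\mathbb E\max(\kappa,y)\ge x\mu$. The ratio $\mathbb E\max(Z,y)/\mathbb E\max(X,y)$ is therefore at least $p+(1-p)x$.

Suppose $y\ge h$. Then $\max(\kappa,y)=\max(X,y)$, and $\mathbb E\max(X,y)\le y+x\mu\le(1+x)\max(\mu,y)$. The ratio is therefore at least $p/(1+x)+1-p$.

Both lower bounds equal $1/(1+x-x^2)$, which is at least $4/5$. ∎

For $w\ge0$, the greedy algorithm gives
$$\operatorname{val}(w)=\int_0^\infty\operatorname{rank}\{j:w_j>t\}\,dt. \tag{3}$$

**Lemma 6.** Let $X'_i=X_i$ for $i\in B$, and $X'_i=\kappa_i^+$ for $i\notin B$. Then $\operatorname{val}(X')=\operatorname{val}(X)$.

*Proof.* We have $X'\le X$. If $X'_i\le t<X_i$, then $i\notin B$ and $h_i>t$. Because $B$ has maximum $h$-weight, $i$ is spanned by $\{j\in B:h_j\ge h_i\}$, which is contained in $\{j:X'_j>t\}$. So the level sets of $X$ and $X'$ have the same rank, and (3) applies. ∎

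For $w\ge0$, define
$$\theta_i(w)=\int_0^\infty\mathbf 1\big[i\in\operatorname{span}\{j\ne i:w_j>t\}\big]\,dt.$$
This does not depend on $w_i$, and the integrand is nonincreasing in $t$. By (3), raising coordinate $i$ from $0$ to $w_i$ increases $\operatorname{val}$ by $(w_i-\theta_i(w))^+$. Hence
$$\operatorname{val}(w)-\max(w_i,\theta_i(w))\quad\text{does not depend on }w_i. \tag{4}$$
Moreover, $\max(w_i,\theta_i(w))=\int_0^\infty\mathbf 1[i\in\operatorname{span}\{j:w_j>t\}]\,dt$. A set of rank $r$ spans at most $r$ elements of the independent set $B$. Therefore
$$\sum_{i\in B}\max(w_i,\theta_i(w))\le\operatorname{val}(w). \tag{5}$$

**Proof of Theorem 1.** For $s\in[0,1]$, define a random vector $w^s$ as follows. Independently for each $i\in B$, let $w_i^s=Z_i$ with probability $s$, and $w_i^s=X_i$ otherwise. For $i\notin B$, let $w_i^s=\kappa_i^+$.

The function $F(s)=\mathbb E\operatorname{val}(w^s)$ is a polynomial. The policy earns $F(1)$, and $F(0)\ge\mathrm{OPT}$ by Lemmas 4 and 6. Put
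$$a(s)=\sum_{i\in B}\mathbb E\max(X_i,\theta_i(w^s)),\qquad b(s)=\sum_{i\in B}\mathbb E\max(Z_i,\theta_i(w^s)).$$
The variable $\theta_i(w^s)$ is independent of the value and the coins of box $i$. This gives three relations:

- $F'=b-a$, by (4), differentiating in one coordinate's mixing probability at a time.
- $b\ge\frac45a$, by Lemma 5.
- $F\ge(1-s)a+sb=a+sF'$, by (5).

Thus $5F'\ge-a\ge sF'-F$, that is, $(5-s)F'+F\ge0$. So $F(s)/(5-s)$ is nondecreasing, and
$$F(1)\ge\tfrac45F(0)\ge\tfrac45\mathrm{OPT}.$$
The policy is efficient, since $\sigma_i$ and $h_i$ solve piecewise linear equations and $B$ is found greedily.

Tightness follows from the single-selection example of [BK]. One box is free and uniform on $\{0,1\}$. The other costs $(N-1)/(2N)$, and has value $N$ with probability $1/N$ and value $0$ otherwise. Every committing policy earns at most $1$, while $\mathrm{OPT}=5/4-1/(4N)$. ∎

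## 4. Optimal policies for single selection

The rest of the paper concerns single selection. This section derives the two-phase structure of [GMS, FLL, BC] in the form we need.

For a set $U$ of boxes and $x\ge0$, put
$$M_U=\max\Big(0,\max_{i\in U}\kappa_i\Big),\qquad \phi_U(x)=\mathbb E(M_U-x)^+,\qquad W_U(x)=x+\phi_U(x).$$
By the Fact, $W_U(x)$ is the optimal utility under obligatory inspection, with closed boxes $U$ and a free outside option $x$. It is nondecreasing and 1-Lipschitz in $x$, and
$$-c_j+\mathbb E\,W_{U-j}(\max(x,v_j))\le W_U(x)\qquad(j\in U). \tag{6}$$

Let $V_U(x)\ge W_U(x)$ be the corresponding optimum under nonobligatory inspection. Let $\tau(U)$ be the least $t\ge0$ with $W_U(t)=V_U(0)$. For $x\ge\mu_{\max}:=\max_i\mu_i$, selecting a closed box is useless, so $V_U(x)=W_U(x)$. Hence $\tau(U)$ exists and $\tau(U)\le\mu_{\max}$.

A *plan* consists of an ordered list of distinct boxes (possibly empty), a threshold $\tau_j\in[0,\sigma_j]$ for each listed box, and an unlisted *backup* box $b$. For listed $j$, let $U_j$ be the set of all boxes other than $j$ and its predecessors in the list.

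The plan opens the listed boxes in order. At the first $j$ with $v_j>\tau_j$, it switches to the index policy on $U_j$ with outside option $v_j$. If this never happens, it selects $b$ closed.

Put $q_j=\Pr[v_j>\tau_j]$. Let $R_j$ be the product of $1-q_i$ over the predecessors $i$ of $j$, and let $R_{\rm end}$ be the product over the whole list. Since $\tau_j\le\sigma_j$, we have $v_j=\kappa_j$ unless $v_j>\tau_j$. So by (1), the utility of a plan $P$ is
$$u(P)=\sum_{j\text{ listed}}R_j\,y_j(U_j)+R_{\rm end}\,\mu_b,\qquad y_j(U):=\mathbb E\big[(\kappa_j+\phi_U(v_j))\mathbf 1[v_j>\tau_j]\big]. \tag{7}$$
This can be computed exactly in polynomial time.

**Lemma 7.** If $\tau([n])>0$, then some plan whose thresholds are all at least $\tau([n])$ is optimal.

*Proof.* We first show by induction on $|U|$ that
$$V_U(x)=\max\{V_U(0),W_U(x)\}=W_U(\max(x,\tau(U))).$$
Only the upper bound on $V_U(x)$ needs proof. Stopping earns $x\le W_U(x)$. Selecting a closed box earns at most $V_U(0)$. By induction, opening $j$ earns
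$$-c_j+\mathbb E\,W_{U-j}(\max(x,t,v_j)),\qquad t=\tau(U-j).$$
If $x\ge t$, this is at most $W_U(x)$ by (6). If $x\le t$, it equals its value at $x=0$, which is at most $V_U(0)$. This completes the induction.

Now suppose $\tau(U)>0$, so that $V_U(0)>0$. An optimal action at $(U,0)$ either selects a closed box, which ends the plan, or opens some box $j$. In the second case, with $t=\tau(U-j)$,
$$W_{U-j}(t)=V_{U-j}(0)\le V_U(0)=-c_j+\mathbb E\,W_{U-j}(\max(t,v_j))\le W_U(t).$$
The last inequality gives $t\ge\tau(U)$. The first inequality and the Lipschitz property give $c_j\le\mathbb E(v_j-t)^+$. As $t\le\bar v$, this means $t\le\sigma_j$.

After opening $j$, the optimal continuation earns $W_{U-j}(v_j)$ if $v_j>t$, and $V_{U-j}(0)$ otherwise. So we list $j$ with threshold $t$ and repeat with $U-j$. ∎

## 5. An efficient approximation scheme

We first give the boxes weights that bound their influence and sum to $O(\log(1/\varepsilon))$. We then describe a plan by $\tilde O(\varepsilon^{-2})$ numbers, and find a net of these descriptions by divide and conquer. The grid of Section 5.2 follows an idea of [FLL]. Grouping boxes into blocks is familiar from [FLX, SS].

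Assume $1/\varepsilon\ge2$ is an integer, and put
$$L=3\lceil\log_2(1/\varepsilon)\rceil,\qquad\delta=\varepsilon/L.$$
If all values are zero there is nothing to do. Otherwise, scale so that $\max\{W_{[n]}(0),\mu_{\max}\}=1$. Then $\mathrm{OPT}\ge1$, and $\phi_U\le1$ for every $U$. We will achieve additive error $O(L\varepsilon)$. Rescaling $\varepsilon$ by a logarithmic factor then gives Theorem 2.

### 5.1 Weights

Write $M=M_{[n]}$, $\tau^*=\tau([n])\le1$ and $\phi_i=\phi_{\{i\}}$. Let $t_0$ be the least $t\ge0$ with $\Pr[M\le t]\ge\varepsilon$. If $\tau^*\le t_0$, then
$$\mathrm{OPT}-W_{[n]}(0)=\mathbb E(\tau^*-M)^+\le\Pr[M<t_0]\le\varepsilon,$$
so the index policy is good enough. The algorithm always keeps the index policy as a candidate, and returns it at once if $t_0\ge1$. For the analysis we may therefore assume $t_0<\tau^*\le1$.

Call a threshold $\tau_j$ *admissible* if $\sigma_j>t_0$ and $\tau_j\in[t_0,\sigma_j]$ is either $t_0$ or a support point of $v_j$. Take the optimal plan of Lemma 7 and round each threshold down to the nearest admissible one. The events $v_j>\tau_j$ do not change. So some optimal plan has admissible thresholds.

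Define
$$w_i=\Pr[\kappa_i>t_0]+\phi_i(t_0),\qquad w(N)=\sum_{i\in N}w_i.$$

**Lemma 8.** We have $w([n])\le L$. If $\tau_j$ is admissible, then
$$q_j\le w_j,\qquad 0\le\mathbb E\big[\kappa_j\mathbf 1[v_j>\tau_j]\big]\le w_j,$$
$$0\le y_j(U)\le2w_j,\qquad 0\le y_j(U\cup\{i\})-y_j(U)\le w_iw_j.$$

*Proof.* For $t\ge t_0$,
$$\sum_i\Pr[\kappa_i>t]\le-\ln\Pr[M\le t].$$
The right side is at most $\ln(1/\varepsilon)$. By convexity of $-\ln$ on $[\varepsilon,1]$, it is also at most $2\ln(1/\varepsilon)\Pr[M>t]$. Use the first bound at $t_0$, and integrate the second over $t\ge t_0$. Since $\mathbb EM\le1$, we get $w([n])\le3\ln(1/\varepsilon)\le L$.

For an admissible threshold, $v_j>\tau_j$ implies $\kappa_j>t_0$. Together with $t_0\le1$, this gives the first two inequalities. The third follows from $\phi_U\le1$. The fourth follows from $0\le\phi_{U\cup\{i\}}(v)-\phi_U(v)\le\phi_i(t_0)$ for $v\ge t_0$. ∎

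### 5.2 A common grid

The function $S(x)=\sum_i\phi_i(x)$ is continuous, piecewise linear, nonincreasing and eventually zero, with $S(t_0)\le L$. Choose $t_0=x_0<\dots<x_d$ with
$$d\le L/\delta,\qquad S(x_g)-S(x_{g+1})\le\delta,\qquad S(x_d)=0.$$
Define cells $C_g=[x_g,x_{g+1})$, where $x_{d+1}=\infty$.

Each variable $\max(\kappa_i,t_0)$ lies in $[x_0,x_d]$. Independently round it at random to one of the two neighboring grid points, preserving its conditional mean, and call the result $\tilde\kappa_i$. Define $\tilde M_U$ and $\tilde\phi_U$ from these variables as before.

**Lemma 9.** For every $U$ and every $v\in C_g$, we have $|\phi_U(v)-\tilde\phi_U(x_g)|\le2\varepsilon$.

*Proof.* First,
$$0\le\phi_U(x_g)-\phi_U(v)=\int_{x_g}^v\Pr[M_U>t]\,dt\le S(x_g)-S(v)\le\delta.$$

Next, in $\phi_U(x_g)$, replace the variables $\kappa_i$ by $\tilde\kappa_i$ one at a time. Step $i$ changes the value by $\mathbb E[\tilde\phi_i(Y)-\phi_i(Y)]$, where $Y\in[x_0,x_d]$ is the maximum of $x_g$ and the other current variables.

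The monotone functions $\phi_i$ and $\tilde\phi_i$ agree at grid points. So on $(x_h,x_{h+1})$ they differ by at most $\phi_i(x_h)-\phi_i(x_{h+1})$. The variable $Y$ lies in this open interval only if some unrounded variable does. That has probability at most $\nu_h=\sum_l\Pr[x_h<\kappa_l<x_{h+1}]$. The total change is therefore at most
$$\sum_{h<d}\nu_h\,\big(S(x_h)-S(x_{h+1})\big)\le L\delta=\varepsilon.\qquad∎$$

### 5.3 Signatures

Fix a backup box $b$; the algorithm tries all $n$ choices. Put $m=2L/\delta+1$.

An *assignment* on $N\subseteq[n]$ consists of disjoint, possibly empty, blocks $B_1,\dots,B_m\subseteq N\setminus\{b\}$, with an admissible threshold for each box in a block. Write $N_a=N\setminus(B_1\cup\dots\cup B_a)$. The *signature* of the assignment has the following coordinates, for $1\le a\le m$ and $0\le g\le d$:
$$z_a=\sum_{j\in B_a}\min(w_j,\delta),\qquad \pi_a=1-\prod_{j\in B_1\cup\dots\cup B_a}(1-q_j),\qquad \alpha_a=\sum_{j\in B_a}\mathbb E\big[\kappa_j\mathbf 1[v_j>\tau_j]\big],$$
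$$\beta_{ag}=\sum_{j\in B_a}\Pr[v_j>\tau_j,\ v_j\in C_g],\qquad \gamma_{ag}=\tilde\phi_{N_a}(x_g).$$
There are $K=m(2d+5)=O(L^4/\varepsilon^2)$ coordinates. Each lies in $[0,w(N)]$, by Lemma 8 and the bound $\tilde\phi_U(x_g)\le\sum_{i\in U}\phi_i(t_0)$.

The *distance* between two assignments on $N$ is the $\ell_\infty$ distance between their signatures. Assignments on disjoint sets are combined by taking unions block by block.

**Lemma 10.** Combining two assignments on $N$ with the same assignment on a disjoint set does not increase their distance.

*Proof.* The coordinates $z,\alpha,\beta$ add. A coordinate $\pi$ becomes $1-(1-\pi)(1-\pi')$, which is 1-Lipschitz in $\pi$. For $\gamma$, if $U$ and $U'$ are disjoint, then
$$\tilde\phi_{U\cup U'}(x_g)=\tilde\phi_{U'}(x_g)+\mathbb E\,\tilde\phi_U\big(\max(x_g,\tilde M_{U'})\big).$$
The last term is an average of values of $\tilde\phi_U$ at grid points, with coefficients that do not depend on $U$. ∎

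An assignment on $[n]$ gives a plan: list $B_1,\dots,B_m$ in turn, in any order within each block. With $\pi_0=0$, define
$$\Psi=\sum_{a=1}^m(1-\pi_{a-1})\Big(\alpha_a+\sum_g\beta_{ag}\gamma_{ag}\Big)+(1-\pi_m)\mu_b.$$

**Lemma 11.** If an assignment on $[n]$ has $z_a<2\delta$ for every $a$, then each of its plans $P$ satisfies $|u(P)-\Psi|\le(8+2L)\varepsilon$.

*Proof.* Let $j\in B_a$. The numbers $R_j$ and $1-\pi_{a-1}$ differ by at most the weight of the boxes before $j$ in $B_a$. The set $U_j$ consists of $N_a$ and the boxes after $j$ in $B_a$. By Lemma 8,
$$\big|R_jy_j(U_j)-(1-\pi_{a-1})y_j(N_a)\big|\le2w_j\,w(B_a-j).$$

Since $z_a<2\delta$, at most one box in $B_a$ has weight at least $\delta$. So the boxes other than a heaviest one have total weight below $2\delta$. Every pair of distinct boxes in $B_a$ contains one of these, and hence
$$\sum_{j\in B_a}w_j\,w(B_a-j)\le4\delta\,w(B_a).$$
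Replacing every $R_jy_j(U_j)$ in (7) by $(1-\pi_{a-1})y_j(N_a)$ thus changes the total by at most $8\delta L=8\varepsilon$.

Now replace $\phi_{N_a}(v_j)$ by $\gamma_{ag}$ whenever $v_j\in C_g$. This yields $\Psi$. By Lemma 9, it changes the total by at most $2\varepsilon\sum_jq_j\le2L\varepsilon$. ∎

### 5.4 The algorithm

Put $\zeta=\varepsilon/(3KL^2)<\delta$. Arrange the boxes as the leaves of a binary tree with $H=\lceil\log_2n\rceil+1$ levels, and put $Q=\lceil HL/\zeta\rceil$. Identify each node with the set $N$ of boxes below it. Process the nodes from the leaves up:

1. At a leaf, generate all assignments. At an internal node, generate all combinations of one retained assignment from each child.
2. Divide $[0,w(N)]^K$ into $Q^K$ equal cubes. For each cube containing a generated signature, retain one corresponding assignment. If $w(N)=0$, retain one assignment.

For every assignment retained at the root, evaluate one of its plans exactly by (7). Return the best policy among these plans, over all $b$, and the index policy.

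**Proof of Theorem 2.** Suppose the subtree at $N$ has $\ell$ levels. Then every assignment on $N$ is within distance $\ell\,w(N)/Q$ of a retained one. Indeed, by induction and Lemma 10, replacing its restrictions to the two children by retained assignments moves it by at most $(\ell-1)w(N)/Q$. Step 2 adds at most $w(N)/Q$. At the root, the distance is at most $HL/Q\le\zeta$.

Take an optimal plan with admissible thresholds, and consider the run with its backup box. Cut its list greedily into maximal consecutive blocks satisfying $\sum_j\min(w_j,\delta)\le\delta$. A single box always satisfies this condition. For two consecutive blocks together the sum exceeds $\delta$, so there are at most $m$ blocks. We obtain an assignment with all $z_a\le\delta$.

Some retained assignment is within distance $\zeta$ of it, and so has all $z_a<2\delta$. The expression $\Psi$ is a sum of at most $K$ products, each with at most three factors in $[0,L]$. The two values of $\Psi$ therefore differ by at most $3KL^2\zeta=\varepsilon$. Applying Lemma 11 to both assignments shows that the output has utility at least $\mathrm{OPT}-(17+4L)\varepsilon$.

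Each signature is rational, and can be computed from its assignment in time polynomial in $|\mathcal I|$ and $1/\varepsilon$. The total time is $Q^{2K}\operatorname{poly}(|\mathcal I|,1/\varepsilon)$. Finally, $H^{2K}\le(2K)!\,e^H$ and $e^H=O(n^2)$, so
$$Q^{2K}\le(2L/\zeta)^{2K}H^{2K}\le2^{O(K\log K)}n^2=2^{\tilde O(1/\varepsilon^2)}n^2.\qquad∎$$

## 6. Strong NP-hardness

We reduce from Minimum Feedback Arc Set. The input is a loopless digraph $([n],E)$ with $n\ge2$. The goal is to find a linear order $\prec$ minimizing $\operatorname{back}(\prec)$, the number of arcs $(i,j)$ with $j\prec i$.

This problem is NP-hard [K]. Karp's reduction from Vertex Cover only doubles the number of vertices, so under ETH there is no $2^{o(n)}$-time algorithm [IPZ].

As in [FLL], one expensive box will be forced to be the backup, and we compare plans with the index policy. Formula (10) below generalizes their formula for three-point distributions. The new idea is to encode an arbitrary digraph in inner products of tail functions, while making all larger order-dependent terms cancel.

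For $j\le i$, let $a_{ji}=\mathbf 1[(i,j)\in E]-\mathbf 1[(j,i)\in E]$. In particular $a_{ii}=0$. Then
$$\operatorname{back}(\prec)=\big|\{(j,i)\in E:j<i\}\big|+\sum_{j<i,\ j\prec i}a_{ji}. \tag{8}$$

### 6.1 The boxes

Set
$$\eta=\frac1{16n},\qquad\rho=\frac{\eta}{4n^4},\qquad D=8n,\qquad g_k=1-\frac k{2n},\qquad\ell_i=n+\sum_{k=1}^{i-1}g_k^2\in[n,2n].$$
For $i\in[n]$, box $i$ has cost $c_i=\rho\ell_i$ and tail $\Pr[v_i>t]=\rho f_i(t)$, where
$$f_i(t)=\begin{cases}
1,&0\le t<D+1,\\
g_k+\eta\,(a_{ki}-a_{k+1,i})/g_k,&D+k\le t<D+k+1,\quad1\le k<i,\\
g_k,&D+k\le t<D+k+1,\quad i\le k<n,\\
\big(\ell_i-\sum_{k=i}^{n-1}g_k\big)/(4n),&9n\le t<13n,\\
0,&t\ge13n.
\end{cases}$$
The numbers $g_k$ decrease from $g_0=1$ to $g_n=1/2$ in steps of $1/(2n)$. The perturbation in the second line is at most $4\eta=1/(4n)$ in absolute value. The fourth line lies in $[0,1/2]$. So $f_i$ is nonincreasing and defines a distribution.

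We have $\int_{D+i}^\infty f_i=\ell_i$, so $\sigma_i=D+i$. For $j<i$, telescoping gives the key identity
$$\int_{\sigma_j}^{\sigma_i}f_if_j=\sum_{k=j}^{i-1}\big(g_k^2+\eta(a_{ki}-a_{k+1,i})\big)=\ell_i-\ell_j+\eta\,a_{ji}. \tag{9}$$

Add a box $0$ with cost $1$, whose value is $13n+2$ or $0$ with equal probability. Its index is $\sigma_0=13n$.

Every mean is at most $D$, while every index and every nonzero value exceeds $D$. All values are integers at most $14n$. All costs and probabilities have numerators and denominators bounded by a polynomial in $n$.

### 6.2 From policies to orders

Let $W$ be the utility of the index policy on all $n+1$ boxes. Call a plan *complete* if all its thresholds are $0$ and it lists every box except its backup.

Consider any deterministic policy. Once it sees a nonzero value, that value exceeds every mean, so the index policy is an optimal continuation. Substitute this continuation, and follow the path on which all observed values are zero. If the path does not end by selecting a closed box, the utility is at most $W$. Otherwise we have a plan with all thresholds $0$.

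Appending an unlisted box $i\ne b$ to such a plan leaves the earlier terms of (7) unchanged. It does not decrease the utility, because $y_i(U_i)\ge q_iD\ge q_i\mu_b$. Hence, from any deterministic policy with utility above $W$, one run on zeros gives a complete plan that is at least as good.

For a complete plan, conditioning on the first listed box with a nonzero value gives
$$W=\sum_{j\ne b}R_j\,\mathbb E\big[(\kappa_j+\phi_{U_j}(\kappa_j))\mathbf 1[v_j>0]\big]+R_{\rm end}\,\mathbb E\kappa_b.$$
Subtract this from (7), and use $\phi_U(\kappa_j)-\phi_U(v_j)=\int_{\kappa_j}^{v_j}\Pr[M_U>t]\,dt$. We obtain
$$u(P)=W+R_{\rm end}\,c_b-\Lambda,\qquad\Lambda=\sum_{j\ne b}R_j\int_{\sigma_j}^\infty\Pr[v_j>t]\Pr[M_{U_j}>t]\,dt. \tag{10}$$

Note that $0\le\Lambda\le\sum_{j\ne b}c_j$. If $b\ne0$, then $u(P)\le W+2n\rho$. If $b=0$, then $u(P)\ge W+1-n\rho-2n^2\rho$. These bounds differ by more than $1/2$.

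So every deterministic policy within $1/2$ of optimal yields a complete plan with backup $0$ that is at least as good. Such a plan is specified by an order $\prec$ on $[n]$, and we call it $P_\prec$.

### 6.3 The utility of an order

**Lemma 12.** Let $\Delta=\rho^2\eta/2=2^{-17}n^{-11}$. There is a polynomial-time computable number $u_0$ such that every order $\prec$ satisfies
$$\big|u(P_\prec)-u_0+\Delta\operatorname{back}(\prec)\big|\le\Delta/4.$$

*Proof.* In (10), $R_{\rm end}=(1-\rho)^n$ does not depend on the order, so we only need to estimate $\Lambda$. The integrands vanish for $t\ge13n$. Fix $j$ and $t\in[\sigma_j,13n)$. Since $0\in U_j$,
$$\Pr[M_{U_j}>t]=\frac{1+T}2,\qquad T=1-\prod_{i\succ j}\big(1-\rho f_i(t)\mathbf 1[t<\sigma_i]\big).$$
Put
$$\xi=\rho\,|\{i:i\prec j\}|,\qquad \omega=\rho\sum_{i\succ j}f_i(t)\mathbf 1[t<\sigma_i].$$
The Bonferroni inequalities give $0\le\xi-(1-R_j)\le\xi^2/2$ and $0\le\omega-T\le\omega^2/2$. Since $R_j(1+T)=R_j+T-(1-R_j)T$, it follows that
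$$\big|R_j(1+T)-(1-\xi+\omega)\big|\le\frac{\xi^2}2+\frac{\omega^2}2+\xi\omega\le\frac{(n\rho)^2}2.$$
Multiply by $\rho f_j(t)/2$, integrate over $t$, and sum over $j$. Using $\sum_j\ell_j\le2n^2$, we get
$$\Lambda=\frac\rho2\sum_j\ell_j+\frac{\rho^2}2\sum_{j\prec i}\Big(\mathbf 1[j<i]\int_{\sigma_j}^{\sigma_i}f_if_j-\ell_i\Big)+e,\qquad|e|\le\frac{n^4\rho^3}2=\frac\Delta4.$$

Consider a pair $j<i$. If $i\prec j$, it contributes $-\ell_j$ to the second sum. If $j\prec i$, it contributes $-\ell_j+\eta a_{ji}$, by (9). Therefore $\Lambda-e$ equals an explicit constant plus $\Delta\sum_{j<i,\,j\prec i}a_{ji}$. Now apply (8). ∎

**Proof of Theorem 3.** Let $k^*$ be the minimum of $\operatorname{back}(\prec)$. By Section 6.2 and Lemma 12,
$$|\mathrm{OPT}-u_0+\Delta k^*|\le\Delta/4.$$
Every order with more than $k^*$ backward arcs therefore has utility at most $\mathrm{OPT}-\Delta/2$.

Take $\varepsilon=\Delta/(32n)=2^{-22}n^{-12}$. Since $\mathrm{OPT}\le14n$, we have $\varepsilon\,\mathrm{OPT}<\Delta/2$. So any deterministic $(1-\varepsilon)$-optimal policy yields an order with exactly $k^*$ backward arcs.

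Likewise, any number $\hat u\in[(1-\varepsilon)\mathrm{OPT},\mathrm{OPT}]$ determines $k^*$, because
$$(u_0-\hat u)/\Delta\in\big[k^*-\tfrac14,\ k^*+\tfrac34\big).$$

The instance has polynomial size even when written in unary, so the problem is strongly NP-hard. An FPTAS would solve Minimum Feedback Arc Set in polynomial time. A scheme with running time $2^{o(\varepsilon^{-1/12})}|\mathcal I|^{O(1)}$ would solve it in time $2^{o(n)}$, contradicting ETH. ∎
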